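# THE HIGH FRICTION EXPANSION OF THE KRAMERS EQUATION: A CRITERION FOR CONVERGENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiple time-scale method expands each relaxation rate of the Kramers equation in powers of the inverse friction. Every truncation is valid uniformly in time. We determine when the series converges. In one dimension, for smooth periodic or confining potentials and for every decaying mode, it converges if and only if the force is affine. In all other cases its coefficients grow at least like a positive power of k! along a subsequence. In any dimension we prove divergence for confining anharmonic polynomials, and for trigonometric polynomials apart from free-particle modes. The proof shows that a bound on a single rate forces the Smoluchowski eigenfunction to be an entire function of finite order.

## I. INTRODUCTION

A Brownian particle in a potential $U$ has a phase-space distribution $P(x,v;\tau)$ governed by the Kramers equation [1]. In thermal units, with $\epsilon$ the inverse friction,

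$$\partial_\tau P+v\cdot\nabla_xP-\nabla U\cdot\nabla_vP=\epsilon^{-1}\nabla_v\cdot(v+\nabla_v)P.\tag{1}$$

For small $\epsilon$ the velocity thermalizes quickly, and the spatial density $\bar P$ approximately obeys the Smoluchowski equation

$$\partial_\tau\bar P=\epsilon\,\nabla\cdot(\nabla+\nabla U)\bar P.\tag{2}$$

Corrections to (2) were derived by Wilemski [2] and Titulaer [3], and by other schemes in [4,5]. Bocquet [6] showed that a direct expansion produces secular terms. He removed them by introducing the time scales $\tau_j=\epsilon^j\tau$, and recovered (2) on the scale $\tau_1$. When this procedure is continued, a relaxation mode decays as $\exp(-\lambda_0\tau_1-\lambda_1\tau_3-\cdots)=e^{-\epsilon\lambda\tau}$, where

$$\lambda(\epsilon)=\sum_{k\ge0}\lambda_k\epsilon^{2k}.\tag{3}$$

Rigorous results at each fixed order are available, both for trajectories [7] and, for analytic decaying forces, for eigenvalues and resonances [8]. They leave open whether (3) converges. The series has been summed for the free particle and the harmonic oscillator [3,5,9]. Divergence of Chapman–Enskog series is known for certain explicitly solvable kinetic models [10,11]. We know of no earlier decision for (3) with a nonlinear force.

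We consider two classes of smooth potentials.

* **(P)** $U$ is defined on the torus $(\mathbb R/2\pi\mathbb Z)^d$.
* **(C)** $U$ is defined on $\mathbb R^d$, each of its derivatives is polynomially bounded, $|\nabla^2U|\le C(1+|\nabla U|)$, and $x\cdot\nabla U\ge c|x|^2$ for large $|x|$.

Neither analyticity nor convexity is assumed. We measure the growth of (3) by

$$\sigma=\inf\{s\ge0:\ |\lambda_k|\le C^{k+1}(k!)^s\text{ for some }C\text{ and all }k\},\tag{4}$$

with $\inf\emptyset=\infty$. If $\sigma>0$, the radius of convergence is zero.

**Theorem.** *Let $\lambda$ be the rate of any mode with $\lambda_0>0$, and let $\phi$ be the corresponding Smoluchowski eigenfunction. Degenerate eigenvalues are allowed.*

1. *In case (P) with $d=1$, either $U$ is constant or $\sigma\ge1$.*
2. *In case (C) with $d=1$, either $U$ is quadratic or $\sigma\ge1/3$. If $U$ does not extend to an entire function, then $\sigma\ge1$.*
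3. *In any dimension, if $U$ is a polynomial of degree $p\ge4$ whose leading form is positive away from the origin, then $\sigma\ge1-2/p$.*
4. *In any dimension, if $U$ is a trigonometric polynomial, then either $\sigma\ge1$, or every frequency of $\phi$ is orthogonal to every frequency of $U$ and $\lambda\equiv\lambda_0$.*

*In particular, for $d=1$ the series (3) converges if and only if the force is affine.*

Section II constructs the expansion and relates $\lambda_k$ to its true error. Section III shows that a bound on the $\lambda_k$ controls the whole mode. Section IV proves parts 3 and 4, and Section V proves parts 1 and 2.

## II. THE EXPANSION TO ALL ORDERS

Set $P=e^{-U-v^2/2}f$. Equation (1) becomes $\partial_\tau f=-\epsilon^{-1}(N+\epsilon A)f$, with

$$N=-\Delta_v+v\cdot\nabla_v,\qquad A=v\cdot\nabla_x-\nabla U\cdot\nabla_v.$$

Scalar products and norms refer to the normalized Gibbs measure. The operator $A$ is antisymmetric. The operator $N$ multiplies the Hermite polynomial $He_\alpha(v)$ by $|\alpha|$, and $\|He_\alpha\|^2=\alpha!$. Both operators are symmetric for the velocity-reversal form [12]

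$$[f,g]=\langle f(x,-v),g(x,v)\rangle.$$

The solution operator $S_\tau$ is a contraction [13] and is also symmetric for this form.

Let $\Pi$ denote the Maxwellian average over $v$, and let $H=-\Delta+\nabla U\cdot\nabla$ be the Smoluchowski operator. Let $\mathcal S$ be the space of real smooth functions of $x$ whose derivatives of every order $\ge0$ are polynomially bounded. We need three standard facts.

* (H1) $H$ has compact resolvent.
* (H2) $\|\nabla^2u\|\le C(\|Hu\|+\|u\|)$ for $u\in\mathcal S$.
* (H3) If $u$ is in the domain of $H$ and $(H-\mu)u\in\mathcal S$, then $u\in\mathcal S$.

In case (P) these are ordinary elliptic theory. In case (C), integration by parts gives, as in [14],

$$\|\,|\nabla U|\,g\|\le C(\|\nabla g\|+\|g\|).\tag{5}$$

This implies (H1). Combined with Bochner's identity $\|Hu\|^2=\|\nabla^2u\|^2+\langle\nabla u,\nabla^2U\,\nabla u\rangle$, it implies (H2). It also shows that the form of $H-\mu$ is positive on functions supported outside a large ball.

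For large $n$ we have $(H-\mu)|x|^n\ge|x|^n$ outside such a ball. Testing the equation against $(\pm u-C|x|^n)_+$ therefore gives $|u|\le C|x|^n$ there. Interior elliptic estimates on balls of polynomially small radius then bound the derivatives, which proves (H3).

### Modes

Let $\mathcal D$ be the space of polynomials in $v$ with coefficients in $\mathcal S$. A *mode* consists of a real formal series (3) and a formal series $f=\sum\epsilon^nf_n$. We require that $f_n\in\mathcal D$ have parity $(-1)^n$ in $v$, that $f_0\ne0$, and that

$$(N+\epsilon A)f=\epsilon^2\lambda f,\quad\text{that is,}\quad Nf_n+Af_{n-1}=\sum_k\lambda_kf_{n-2-2k}.\tag{6}$$

This is the multiple time-scale hierarchy for the solution $e^{-\lambda_0\tau_1-\lambda_1\tau_3-\cdots}f$. Its first three equations give

$$f_0=\phi(x),\qquad f_1=-v\cdot\nabla\phi,\qquad H\phi=\mu\phi,\qquad\mu=\lambda_0.$$

We assume $\mu>0$ throughout, so $\phi$ is not constant.

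To construct all modes with a given $\mu$, let $\mathcal E=\ker(H-\mu)$. We first solve

$$(N+\epsilon A)F=\epsilon^2F\Lambda$$

for linear maps $F_n:\mathcal E\to\mathcal D$ and matrices $\Lambda_k$, starting from $F_0=\mathrm{id}$ and $\Lambda_0=\mu$. Order $n$ determines $(1-\Pi)F_n$. The velocity average of order $n+2$ is trivial for odd $n$. For even $n\ge2$ it reads

$$(H-\mu)\Pi F_n=F_0\Lambda_{n/2}+\text{known terms}.$$

The Fredholm alternative and (H3) determine $\Lambda_{n/2}$ and $\Pi F_n\perp\mathcal E$.

The Gram matrix $\Gamma=[F,F]$ equals $1+O(\epsilon^2)$, and $\Gamma^{1/2}\Lambda\Gamma^{-1/2}$ is symmetric. A symmetric matrix over $\mathbb R[[\epsilon^2]]$ is orthogonally diagonalizable by Rellich's argument [15]: remove the scalar part, divide by the leading power of $\epsilon^2$, split along the eigenspaces of the constant term, and induct on the size.

We obtain modes $(f^{(j)},\lambda^{(j)})$ whose leading terms $\phi_j$ form an orthonormal basis of $\mathcal E$. For any other mode, symmetry gives

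$$(\lambda-\lambda^{(j)})\,[f,f^{(j)}]=0.\tag{7}$$

Thus $\phi$ lies in the span of those $\phi_j$ for which $\lambda^{(j)}=\lambda$. In particular, $\phi$ determines $\lambda$.

### The error of a truncation

Let $f^{[n]}$ and $\lambda^{[n]}$ be the truncations through order $\epsilon^n$, and put

$$E_n=\sup_{\tau\ge0}\big\|S_\tau f^{[n]}-e^{-\epsilon\lambda^{[n]}\tau}f^{[n]}\big\|.$$

By (6), $(N+\epsilon A-\epsilon^2\lambda^{[n]})f^{[n+2]}=O(\epsilon^{n+3})$. Duhamel's formula multiplies this residual by at most $\epsilon^{-1}\int_0^\infty e^{-\epsilon\mu\tau/2}d\tau$. Hence

$$E_n=O(\epsilon^{n+1}).\tag{8}$$

This routine estimate expresses uniformity in time at every order.

For a lower bound, pair the error of order $2k-1$ with $g=f^{[2k+1]}$. By symmetry of $S_\tau$ and (8) for $g$, the pairing equals

$$\big(e^{-\epsilon\lambda^{[2k+1]}\tau}-e^{-\epsilon\lambda^{[2k-1]}\tau}\big)\,[g,f^{[2k-1]}]+O(\epsilon^{2k+2}).$$

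Taking $\tau=1/(\epsilon\mu)$ gives

$$\liminf_{\epsilon\to0}\ \epsilon^{-2k}E_{2k-1}\ \ge\ \frac{|\lambda_k|\,\|\phi\|}{e\mu}.\tag{9}$$

Growth of the $\lambda_k$ therefore forces growth of the best constants in (8).

### The convergent cases

The following solutions are classical [3,4]. If $U$ is constant in every direction on which $\phi$ depends, then $\phi(x-\epsilon v)$ is a mode with $\lambda=\mu$.

If $U=\omega^2x^2/2$, put

$$\alpha=\frac{1-\sqrt{1-4\omega^2\epsilon^2}}{2\epsilon^2},\qquad y=x-\frac{\epsilon\alpha v}{\omega^2}.$$

Then $(N+\epsilon A)g(y)=\epsilon^2(\alpha yg'-\alpha^2\omega^{-4}g'')$. Hermite polynomials in $y$ give all the rates, $\lambda=n\alpha$, and these series converge for $|\epsilon|<1/(2\omega)$.

## III. FROM THE RATE TO THE MODE

In this section we assume

$$|\lambda_k|\le C^{k+1}(k!)^s\tag{10}$$

for some $s\ge0$. We show that the mode can be normalized, without changing $\phi$ or $\lambda$, so that

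$$a_n:=\|f_n\|\le C^{n+1}(n!)^{s/2}.\tag{11}$$

Constants may change from line to line.

Let $\mathcal G$ be the class of series $\sum w_n\epsilon^n$ with $|w_n|\le C^{n+1}(n!)^{s/2}$. This Gevrey class is closed under products, reciprocals of units, and removal of a factor $\epsilon^q$. It contains $\lambda$, because $(k!)^2\le(2k)!$.

Call a sequence $x_n$ *controlled* if

$$|x_n|\le\sum_{i=0}^{n-1}w_i\,a_{n-1-i}\qquad(n\ge1)$$

for some nonnegative $w\in\mathcal G$. It suffices to show that $a_n$ is controlled. Indeed, if $w_i\le C^{i+1}(i!)^{s/2}$, induction and $i!(n-1-i)!\le n!$ give $a_n\le a_0(2C)^n(n!)^{s/2}$. We treat three orthogonal components of $f_n$ in turn.

**The velocity-dependent component.** Write (6) for two independent formal parameters $\epsilon$ and $\eta$. Pair each equation with the other solution, and use antisymmetry to eliminate $A$. The result is

$$\langle f(\eta),Nf(\epsilon)\rangle=\epsilon\eta\,\frac{\epsilon\lambda(\epsilon)+\eta\lambda(\eta)}{\epsilon+\eta}\,\langle f(\eta),f(\epsilon)\rangle.$$

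Since $\lambda$ is even, the quotient is a power series. The coefficient of $\epsilon^n\eta^n$ is

$$\langle f_n,Nf_n\rangle=\sum_k\lambda_k\sum_{i+j=2k}(-1)^i\langle f_{n-1-i},f_{n-1-j}\rangle.\tag{12}$$

For $n=2$, this recovers the known correction $\lambda_1\|\phi\|^2=\langle\nabla\phi,\nabla^2U\,\nabla\phi\rangle$ [2,3].

The left side of (12) is at least $\|(1-\Pi)f_n\|^2$. When $i+j=2k$ we have $(k!)^2\le i!\,j!$, so $|\lambda_k|\le w_iw_j$ with $w_i=C^{i+1}(i!)^{s/2}$. The right side is therefore at most $(\sum_iw_ia_{n-1-i})^2$. Hence $\|(1-\Pi)f_n\|$ is controlled.

**The spatial component orthogonal to $\mathcal E$.** Testing (6) against $u\in\mathcal S$ and against $v\cdot\nabla u$ gives

$$\langle v\cdot\nabla u,f\rangle=-\epsilon\lambda\langle u,f\rangle,\qquad(1-\epsilon^2\lambda)\langle v\cdot\nabla u,f\rangle=\epsilon\langle Qu-Hu,f\rangle.$$

Here $Qu=v\cdot\nabla^2u\,v-\Delta u$ satisfies $\Pi Qu=0$ and $\|Qu\|^2=2\|\nabla^2u\|^2$. Eliminating the flux, we get

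$$\langle(H-\mu)u,f\rangle=\langle Qu,f\rangle+(\lambda-\mu-\epsilon^2\lambda^2)\langle u,f\rangle.\tag{13}$$

Let $\chi_n$ be the part of $\Pi f_n$ orthogonal to $\mathcal E$, and choose $u=(H-\mu)^{-1}\chi_n$. By (H1)–(H3), $u\in\mathcal S$ and $\|u\|+\|\nabla^2u\|\le C\|\chi_n\|$.

The coefficient of $\epsilon^n$ on the left of (13) is $\|\chi_n\|^2$. On the right, the first term involves only $(1-\Pi)f_n$. The scalar factor in the second term belongs to $\epsilon^2\mathcal G$. Hence $\|\chi_n\|$ is controlled.

**The component in $\mathcal E$.** Let $J=\{j:\lambda^{(j)}=\lambda\}$. The matrix $(\langle\phi_i,f^{(j)}\rangle)_{i,j\in J}$ is invertible over $\mathbb R[[\epsilon^2]]$. We can therefore choose $f$ as a combination of the $f^{(j)}$, $j\in J$, with $f_0=\phi$ and

$$\langle\phi_j,f_n\rangle=0\qquad(j\in J,\ n\ge1).$$

This is our normalization.

For $j\notin J$, let $q$ be the order of vanishing of $\lambda-\lambda^{(j)}$. Let $\ell$ be the truncation of $\lambda^{(j)}$ at order $q$, and let $g$ be the truncation of $f^{(j)}$ at order $q+2$. Then

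$$(N+\epsilon A-\epsilon^2\ell)g=\epsilon^{q+3}h,\qquad\lambda-\ell=\epsilon^q\kappa,$$

where $h\in\mathcal D[\epsilon]$ and $\kappa$ is a unit of $\mathcal G$. Symmetry gives $[g,f]=\epsilon\kappa^{-1}[h,f]$. Now $g=\phi_j+O(\epsilon)$, and $g$ and $h$ are fixed polynomials in $\epsilon$. This identity therefore shows that $\langle\phi_j,f_n\rangle$ is controlled. The proof of (11) is complete.

**Consequence for $\phi$.** By (6), $f_n$ has degree at most $n$ in $v$. Its Hermite component of degree $n$ is

$$(-1)^n\sum_{|\alpha|=n}\partial^\alpha\phi\;\frac{He_\alpha(v)}{\alpha!}.$$

Orthogonality and (11) give

$$\|\partial^\alpha\phi\|\le\sqrt{\alpha!}\;a_n\le C^{n+1}(n!)^{(1+s)/2},\qquad|\alpha|=n.\tag{14}$$

By Sobolev embedding, bounds of the same form hold pointwise on compact sets. We conclude that *if (10) holds with $s<1$, then $\phi$ extends to an entire function of order at most*

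$$\rho=\frac{2}{1-s}.\tag{15}$$

## IV. POLYNOMIAL AND TRIGONOMETRIC POTENTIALS

Assume (10) with $s<1$.

**Polynomials.** Let $U$ be as in part 3; it belongs to (C). Decompose $U=\sum U_j$ and the Taylor series $\phi=\sum\psi_n$ into homogeneous polynomials, and put $c_n=\max_{|x|=1}|\psi_n|$. Kellogg's inequality [16] states that $|\nabla\psi_n|\le nc_n$ on the unit sphere. Applying it twice gives $|\Delta\psi_n|\le dn^2c_n$ there.

The terms of degree $n+p-2$ in $H\phi=\mu\phi$ are

$$\nabla U_p\cdot\nabla\psi_n=-\sum_{j=1}^{p-1}\nabla U_j\cdot\nabla\psi_{n+p-j}+\Delta\psi_{n+p}+\mu\psi_{n+p-2}.$$

Evaluate this at a point of the sphere where $|\psi_n|$ is maximal. There $\nabla\psi_n=n\psi_nx$, so the left side has modulus $npU_p(x)c_n\ge c\,nc_n$. Hence

$$c_n\le C(c_{n+1}+\dots+c_{n+p-1}+nc_{n+p})\qquad(n\ge1).$$

The numbers $\tilde c_n=(n!)^{1/p}c_n$ thus satisfy $\tilde c_n\le C\max_{1\le i\le p}\tilde c_{n+i}$. Since $\phi$ is not constant, some $\tilde c_n$ with $n\ge1$ is nonzero. Iterating from it gives $\limsup\tilde c_n^{1/n}>0$.

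On the other hand, (14) gives $c_n\le C^{n+1}(n!)^{-(1-s)/2}$. Therefore $s\ge1-2/p$, which proves part 3.

**Trigonometric polynomials.** On the torus, (14) implies

$$|\hat\phi(k)|\le C\exp\big(-c|k|^{2/(1+s)}\big),\qquad\frac2{1+s}>1.\tag{16}$$

Let $W$ be the real span of the frequencies of $\phi$. Suppose that some frequency of $U$ is not orthogonal to $W$. Choose such a frequency $q_*$ with the longest projection onto $W$. Since $\phi$ is real, it has a frequency $k$ with $q_*\cdot k\ge1$.

The eigenvalue equation at frequency $l=k+q_*$ reads

$$(q_*\cdot k)\hat U(q_*)\hat\phi(k)=(|l|^2-\mu)\hat\phi(l)-\sum_{q\ne q_*}q\cdot(l-q)\,\hat U(q)\hat\phi(l-q).$$

Hence there is $k'=k+q_*-q$, with $q\neq q_*$ either zero or a frequency of $U$, such that

$$|\hat\phi(k')|\ge c(1+|k|)^{-2}|\hat\phi(k)|.$$

Both $k$ and $k'$ lie in $W$, so $q_*-q$ is a nonzero vector of $W$. By the choice of $q_*$, the integer $q_*\cdot(q_*-q)$ is positive. Thus $q_*\cdot k'\ge q_*\cdot k+1$, and the step can be repeated.

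We obtain frequencies $k_j$ with $cj\le|k_j|\le Cj$ and $|\hat\phi(k_j)|\ge C^{-j}(j!)^{-2}$ for $j\geq1$. This contradicts (16). All frequencies of $U$ are therefore orthogonal to $W$. Then $\phi(x-\epsilon v)$ is a mode, and (7) gives $\lambda=\mu$. This proves part 4.

## V. ARBITRARY POTENTIALS IN ONE DIMENSION

Let $d=1$, and again assume (10) with $s<1$. Periodic functions are regarded as functions on $\mathbb R$. The function $\Phi=\phi''+\mu\phi$ is entire, so

$$U'=\Phi/\phi'\tag{17}$$

extends meromorphically to $\mathbb C$. It has no real poles, and its poles occur in conjugate pairs.

### The force has no poles

We use the next Hermite coefficients of the mode. Write the component of degree $\ell$ of $f_{\ell+2}$ as $(-1)^\ell w_\ell(x)He_\ell(v)/\ell!$. Since

$$A(u\,He_\ell)=u'He_{\ell+1}+\ell(u'-U'u)He_{\ell-1},$$

the hierarchy (6) gives

$$\ell\,(w_\ell-w_{\ell-1}')=\Phi^{(\ell)}-U'\phi^{(\ell+1)}\qquad(\ell\ge1),\tag{18}$$

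$$w_1'-U'w_1+\mu w_0+\lambda_1\phi=0.\tag{19}$$

By (11), $\|w_\ell\|\le C^{\ell+1}(\ell!)^{(1+s)/2}$. By (14) and (18), bounds of this form also hold for $w_\ell$ and $w_\ell'$ uniformly on compact intervals. Hence

$$G(x,y)=\sum_{\ell\ge0}w_\ell(x)\frac{(y-x)^\ell}{\ell!}$$

is entire in $y$ and can be differentiated termwise in $x$. Summing (18) and integrating gives

$$G(x,y)=G(0,y)-\int_0^x\frac{\Phi(y)-U'(z)\phi'(y)}{y-z}\,dz.\tag{20}$$

By (17), the integrand is regular at $z=y$. Formula (20) therefore continues $G$ in $x$ along any path avoiding the poles of $U'$. It also continues $w_0=G(x,x)$ and $w_1=\partial_yG(x,x)$, and equation (19) persists under this continuation.

Suppose that $U'$ has a pole, with principal part $R_1$. Carry $x$ once around this pole and no other. By the residue theorem, $G$ increases by $2\pi i\,\psi(y)$, where $\psi=R_1\phi'$. Thus $w_0$ and $w_1$ increase by $2\pi i\psi$ and $2\pi i\psi'$. Subtracting the two versions of (19), we find

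$$\psi''-U'\psi'+\mu\psi=0.$$

The conjugate pole, with principal part $R_2$, gives a second solution $R_2\phi'$. The two solutions are independent, because $R_1$ and $R_2$ have different poles. Abel's formula for their Wronskian yields

$$\phi'^2\,(R_1R_2'-R_1'R_2)=c\,e^U,\qquad c\ne0.$$

On the real axis the left side is polynomially bounded in case (C), and it tends to zero in case (P). Both are impossible.

Hence $U'$ is entire. By (17), its order is at most $\rho$. This proves the last assertion of part 2.

### Where the force is large, $\phi$ is almost constant

We next show that there are $M$ and $r_0\geq 1$ such that

$$|\phi'(z)|\le|z|^M\,\frac{1+|\phi(z)|}{|U'(z)|}\qquad\text{whenever }|z|\ge r_0,\ \ |U'(z)|\ge|z|^M.\tag{21}$$

Fix an integer $\nu>\rho$ and put $M=4\nu+1$. Let $z_0$ satisfy the conditions in (21), and put $r=|z_0|$. For large $r$, the functions $U$, $U'$ and $\phi'$ are bounded by $e^{r^\nu}$ on the disc $|z-z_0|\le e$.

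Let $q$ be the Taylor polynomial of $U-U(z_0)$ at $z_0$, of degree $n=\lceil2r^\nu\rceil$. Cauchy's estimates give $|U-U(z_0)-q|\le1$ for $|z-z_0|\le1$. Lift the segment $[0,T]$, with $T=2r^\nu$, under $q$. This gives an arc $\gamma$ from $z_0$ to a point $z_1$, along which $q$ is real and increasing.

The Pommerenke–Eremenko inequality [17] states that, for any continuum $E$ and any polynomial $q$ of degree at most $n$,

$$\operatorname{diam}E\ \max_E|q'|\le4n^2\max_E|q|.$$

Hence $\operatorname{diam}\gamma\le4n^2T/|U'(z_0)|$. The arc lies on the algebraic curve $\operatorname{Im}q=0$, which almost every line meets at most $n$ times. By Crofton's formula, its length satisfies

$$L\le\pi n\operatorname{diam}\gamma\le\frac{Cr^{4\nu}}{|U'(z_0)|}\le\frac Cr.$$

Put $m=\max_\gamma e^{-q}|\phi'|$. Since $q$ increases from zero, $e^{-q}|\phi|\le|\phi(z_0)|+Lm$ on $\gamma$. Integrating $(e^{-U}\phi')'=-\mu e^{-U}\phi$ from $z_1$ along $\gamma$ gives

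$$m\le e^2\big[e^{-T}|\phi'(z_1)|+\mu L(|\phi(z_0)|+Lm)\big].$$

The term containing $L^2m$ can be absorbed. Moreover $e^{-T}|\phi'(z_1)|\le e^{-r^\nu}\le1/|U'(z_0)|$. Since $|\phi'(z_0)|\le m$, this proves (21).

We shall combine (21) with two classical theorems on subharmonic functions in the plane [18, Chs. 6 and 8].

* **The $\cos\pi\rho$ theorem.** If $u$ is nonconstant and has order $\rho'<1/2$, then
$$\limsup_{r\to\infty}\ \frac{\inf_{|z|=r}u}{\max_{|z|=r}u}\ge\cos\pi\rho'.$$
* **The Denjoy–Carleman–Ahlfors theorem.** If $n\ge2$ nonnegative, nonconstant subharmonic functions are positive on pairwise disjoint sets, then their maximum has order at least $n/2$.

### Periodic potentials

Suppose that $U'$ is not constant. Write $U'(z)=V_+(e^{-iz})+V_-(e^{iz})$ with $V_\pm$ entire. Since $U'$ is real on $\mathbb R$ and has finite order, $V_+$ is nonconstant and has order zero.

Apply the $\cos\pi\rho$ theorem to $\log|V_+|$. It gives $t_j\to\infty$ such that $|U'|\ge ce^{t_j/2}$ on the lines $\operatorname{Im}z=t_j$. By (21), $|\phi'|\le o(1)(1+|\phi|)$ on one period of these lines.

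The mean of $\phi$ over a horizontal period does not depend on the height. Hence $\phi$ is uniformly bounded on these lines and on their mirror images. All its nonconstant Fourier coefficients then vanish, which contradicts $\mu>0$. Thus $U'$ is constant, and so is the periodic function $U$. This proves part 1.

### Confining potentials

Now assume $s<1/3$, so that $\rho<3$. If $U$ is a polynomial, (C) and part 3 force it to be quadratic. It remains to exclude a transcendental entire $U'$.

Let $|U'(x)|\le C(1+|x|)^\beta$ on $\mathbb R$, with $\beta\ge1$. We first note that

$$|\phi'(x)|\ge c|x|^{-\beta}\qquad\text{for large real }|x|.\tag{22}$$

Indeed, $H-\mu$ is positive outside a large interval, so $\phi$ has no zeros there. If, say, $\phi>0$ near $+\infty$, then

$$\phi'(x)=\mu\int_x^\infty e^{U(x)-U(t)}\phi(t)\,dt>0.$$

Thus $\phi$ is bounded below near $+\infty$, and the same formula gives (22). The other end is treated in the same way.

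*A region where the force is large.* Fix an integer $K>M+\nu+\beta+2$, and put $h=\log|U'|-K\log|z|$ for $|z|\ge r_0$. The Poisson–Jensen formula gives $\iint_{|z|<r}|U''/U'|=O(r^{\nu+1})$. Hence $|\nabla h|\,|z|^{M-K}$ is integrable. By the coarea formula, almost every level $\theta$ satisfies

$$\int_{h=\theta}|z|^{M-K}|dz|<\infty.\tag{23}$$

Choose such a noncritical level $\theta>0$, above the supremum of $h$ on the circle $|z|=r_0$ and on the real half-axes.

Since $U'$ is transcendental, $h$ is unbounded above. By symmetry, $\{h>\theta\}$ has a component $\Omega$ in the upper half-plane. The function $u_0$ equal to $h-\theta$ on $\Omega$ and to zero elsewhere is subharmonic and nonconstant.

By (21), $|\nabla\log(1+|\phi|)|\le|z|^{M-K}$ on $\overline\Omega$. Any two points of $\Omega$ can be joined in $\overline\Omega$ as follows. Follow the segment between them. Whenever it meets a boundary curve of $\Omega$, follow that curve to its last intersection with the segment. Each boundary curve separates the plane, so the segment resumes inside $\Omega$, and no curve is used twice.

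By (23), the integral of $|z|^{M-K}$ along these paths is uniformly bounded. Thus $\phi$ is bounded on $\Omega$, and

$$|\phi'(z)|\le C|z|^{M-K}\qquad\text{on }\overline\Omega.\tag{24}$$

*Two regions where $\phi'$ is large.* The function $u_0$ is unbounded on each component of each set $\{u_0>c\}$. Nested components therefore give a path to infinity in $\Omega$. Extend it to a simple path $\mathcal C$ starting at $ir_0$. It divides $\{|z|>r_0,\ \operatorname{Im}z>0\}$ into two regions $D_+$ and $D_-$, adjacent to the positive and negative real axes.

Let $\tilde D_\pm$ be the union of $D_\pm$, its mirror image and the half-axis between them. By (24), $z^{K-M}\phi'$ is bounded on $\partial\tilde D_\pm$. By (22), it is unbounded inside. For large $C$, the function $\log^+|z^{K-M}\phi'/C|$ on $\tilde D_\pm$, extended by zero, is therefore subharmonic and nonconstant.

This function vanishes on $\mathcal C$, so the $\cos\pi\rho$ theorem shows that its order is at least $1/2$. By symmetry, $\phi'$ is not polynomially bounded in $D_+$, nor in $D_-$.

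However, $|\phi'|<C|z|^{K'}$ on $\partial D_\pm$ and on $\overline\Omega$, for suitable $C$ and $K'$. Define

$$u_\pm=\log^+\frac{|\phi'|}{C|z|^{K'}}\ \text{ in }D_\pm,\qquad u_\pm=0\ \text{ elsewhere}.$$

These functions are subharmonic and nonconstant, and they vanish on $\Omega$.

The functions $u_0,u_+,u_-$ and their mirror images are six subharmonic functions that are positive on disjoint sets. Each has order at most $\rho$. The Denjoy–Carleman–Ahlfors theorem gives $\rho\ge3$, a contradiction. This proves part 2. Together with the explicit solutions of Section II, it completes the proof of the theorem.

## VI. DISCUSSION

The multiple time scales of [6] achieve uniformity in time at every order, as (8) shows. They do not produce a convergent expansion for any nonlinear force in one dimension within the classes (P) and (C). The cosine potential and the quartic double well are covered in all their decaying modes, with $\sigma\ge1$ and $\sigma\ge1/2$ respectively.

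The divergence does not depend on how the perturbation theory is organized. By (7), every formal solution of the eigenvalue problem has one of the rates $\lambda^{(j)}$. The theorem therefore also applies to the eigenvalue series of the Chapman–Enskog and continued-fraction methods [3,4]. By (9), the growth appears in the actual errors of the truncated solutions.

The mechanism can be read from (14). The highest Hermite components of a mode are those of $\phi(x-\epsilon v)$, where $\epsilon v$ is the stopping distance. Maxwellian velocities are unbounded, so convergence for complex $\epsilon$ constrains $\phi$ throughout the complex plane. Identity (12) ensures that this constraint cannot be hidden by cancellations in the rate. It is related to Wigner's $2n+1$ rule in perturbation theory, and to the Stieltjes representation of the diffusion coefficient in [19]. The restriction that an entire coefficient places on finite-order solutions of a linear differential equation is a classical theme [20].

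The exponents in the theorem are lower bounds, and we do not claim that they are optimal. In higher dimensions, the necessary condition (15) holds for every potential in (P) or (C), but we have turned it into a classification only for the two families of Section IV. Nonconservative forces are not covered, since the proof uses the antisymmetry of $A$ in the Gibbs measure.
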